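\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1. }}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\vec{\alpha}}
\newcommand{\e}{\vec{e}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\z}{\vec{z}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Brun Expansions of Stepped Surfaces via Lower Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berth\'e and Fernique have shown that a \emph{stepped surface} sharing a long Brun expansion with a vector is close to a \emph{stepped quasi-plane} normal to this vector.
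We give a short and self-contained proof, which works with the set of cubes lying below the surface.
\emph{Dual maps} move this set by a matrix, and each step of the expansion says that the set is stable under a few translations.
The convergence property of the Brun algorithm which then remains to be shown is proved directly, for every vector with an infinite expansion.
\end{abstract}

\medskip
{\small
\parbox{0.92\textwidth}{
{\bf Keywords:} Brun algorithm, digital planarity, dual map, lower set, multi-dimensional continued fraction, stepped plane, stepped surface.}}

\section{Introduction}

The straightness of a discrete line can be tested by desubstitution.
If one letter of a two-letter word only occurs in isolation, then the word can be recoded, and a recoding amounts to one step of the Euclidean algorithm on the slope.
This is the source of the link between Sturmian words and continued fractions (see Chap.~6 in \cite{Pyt}).

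Berth\'e and Fernique \cite{BF} carried this test over to any dimension.
Discrete lines become \emph{stepped planes} \cite{BV}, arbitrary words become \emph{stepped surfaces} \cite{jamet,ABFJ}, recodings are performed by \emph{dual maps} \cite{AI,ei}, and the arithmetic is that of the \emph{Brun algorithm} \cite{brun}.
Their classification theorem \cite[Th.~5.15]{BF} states that a surface having the same long expansion as a vector $\al$ is close to a stepped quasi-plane of normal vector $\al$.
This circle of ideas is applied to digital plane recognition in \cite{Fer09}; for a recent use of Brun dual maps, see \cite{ABKST}.

The only proof of this theorem that we know of is the original one.
It writes a surface as a plane plus infinitely many flips, reorders these flips to show that dual maps preserve surfaces, and pushes them to infinity by quoting the weak convergence of the Brun algorithm.
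We work instead with the set $L\subset\Z^d$ of cubes below the surface, and with the vectors $\vec v$ such that $L-\vec v\subset L$.
The Brun expansion of the surface produces more and more of these vectors, and eventually any given $\vec v$ with $\ip{\vec v}{\al}>0$.
This forces $L$ to be a half-space, except on the bounding hyperplane.
No result of \cite{BF} is used, and no convergence theorem is quoted.
The latter point also closes a gap, since weak convergence fails for some of the vectors covered by the theorem (Sec.~\ref{sec:remarks}).

Several ingredients have antecedents.
Stepped planes are commonly defined as boundaries of unions of cubes (see, \emph{e.g.}, \cite{BJS}), and the same picture for surfaces underlies height functions \cite{thurston,ABFJ} and the proof of \cite[Prop.~3.4]{BF}.
Prop.~\ref{prop:dual} below is an instance of the commutation of dual maps with coboundaries due to Sano, Arnoux and Ito \cite{SAI} (see also \cite{ei}); the cases of a half-space and of one cube are \cite[Th.~4.5 and Prop.~4.10]{BF}.
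The convergence of the Brun algorithm is classical \cite{brentjes,schweiger}, and the idea of transferring it to surfaces by duality comes from \cite{BF}.
Our proof of convergence imitates the usual derivation of Liouville's theorem from Harnack's inequality.
What we add is the translation of the algorithm into a preorder attached to $L$, and the short route that this opens.

The paper is organized as follows.
Sec.~\ref{sec:stepped} identifies stepped surfaces with lower sets, and Sec.~\ref{sec:flips} locates quasi-planes among them.
Sec.~\ref{sec:dual} computes the action of dual maps, which gives the two image theorems of \cite{BF} (Th.~\ref{th:image}).
Sec.~\ref{sec:brun} deals with Brun expansions and proves the classification theorem (Th.~\ref{th:main} and Cor.~\ref{cor:main}).
Sec.~\ref{sec:remarks} contains two examples about its scope.

\section*{Notation}

We fix $d\geq3$.
The canonical basis of $\R^d$ is $(\e_1,\ldots,\e_d)$, the scalar product is $\ip{\cdot}{\cdot}$ and the Euclidean norm is $\|\cdot\|$.
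We write $\R_+=[0,\infty)$ and $X=\R_+^d\setminus\{\vec0\}$.
For $\al\in\R^d\setminus\{\vec 0\}$ and $\rho\in\R$, we set
$$
H_{\al,\rho}=\{\x\in\Z^d~|~\ip{\x}{\al}<\rho\},\qquad
\overline{H}_{\al,\rho}=\{\x\in\Z^d~|~\ip{\x}{\al}\leq\rho\}.
$$
Statements of \cite{BF} are numbered as in its arXiv version.

\section{Stepped functions}
\label{sec:stepped}

We start with the vocabulary of \cite{BF}.
A \emph{stepped function} is a map from $\Z^d\times\{1,\ldots,d\}$ to $\Z$; it is \emph{binary} if its values are $0$ or $1$.
Two distinct stepped functions are at \emph{distance} $2^{-r}$, where $r$ is the largest integer such that they agree at all $(\x,i)$ with $\|\x\|<r$.
The \emph{face} $(\x,i^*)$ is the indicator function of $(\x,i)$.
Calling $\x+[0,1]^d$ the \emph{cube} $\x$, we picture this face as the facet shared by the cubes $\x$ and $\x+\e_i$.
A binary function is pictured as the union of the facets on which it equals $1$.

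\begin{definition}
Let $\vec u=(1,\ldots,1)$ and $\Delta=\vec u^{\bot}$.
A binary function is a \emph{stepped surface} if orthogonal projection maps the union of its facets homeomorphically onto $\Delta$.
Equivalently, this union is a graph $\{\y+h(\y)\vec u~|~\y\in\Delta\}$ with $h:\Delta\to\R$ continuous.
\end{definition}

\noindent Our main tools are the following two objects:

\begin{definition}
Let $L\subset\Z^d$, with indicator function $\chi_L$.
Its \emph{boundary} is the stepped function
$$
\partial L:(\x,i)\mapsto\chi_L(\x)-\chi_L(\x+\e_i).
$$
For $\vec v,\vec w\in\Z^d$, we write $\vec v\succeq_L\vec w$ if $\x+\vec v\in L$ implies $\x+\vec w\in L$ for all $\x\in\Z^d$.
The set $L$ is \emph{lower} if $\e_k\succeq_L\vec0$ for all $k$, and \emph{proper} if $L\neq\emptyset,\Z^d$.
\end{definition}

Thus $\partial L$ is binary exactly when $L$ is lower.
The relation $\succeq_L$ is reflexive, transitive and translation-invariant, so that such inequalities can be added.
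For $M\in GL(d,\Z)$, one has
\begin{equation}\label{eq:change}
\vec v\succeq_L\vec w~\Leftrightarrow~M\vec v\succeq_{ML}M\vec w.
\end{equation}
If $\vec v\succeq_L\vec0$ and $\x\in L$, then $\x-n\vec v\in L$ for all $n\geq0$.
It follows that
\begin{equation}\label{eq:half}
\vec v\succeq_L\vec w~\Leftrightarrow~\ip{\vec v}{\al}\geq\ip{\vec w}{\al}\qquad\textrm{when }L=H_{\al,\rho}.
\end{equation}
The \emph{stepped plane} of normal vector $\al\in X$ and intercept $\rho$ is $\mathcal{P}_{\al,\rho}=\partial H_{\al,\rho}$.
It consists of the faces $(\x,i^*)$ with $\ip{\x}{\al}<\rho\leq\ip{\x+\e_i}{\al}$.

\begin{proposition}\label{prop:lower}
The stepped surfaces are the boundaries of proper lower sets.
\end{proposition}

\begin{proof}
Let $\mathcal{S}$ be a stepped surface, with graph $G$.
The interior of a cube is connected and avoids $G$, so it lies either below or above $G$.
Let $L$ be the set of cubes of the first kind.
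The center of the facet $(\x,i^*)$ lies on no other facet, and the line of direction $\vec u$ through this center passes there from the interior of the cube $\x$ to that of the cube $\x+\e_i$.
If $\mathcal{S}(\x,i)=1$, it crosses $G$ upwards, so $\x\in L$ and $\x+\e_i\notin L$.
Otherwise, both cubes are on the same side of $G$.
Hence $\mathcal{S}=\partial L$.
As $\mathcal{S}$ is binary and non-zero, $L$ is lower and proper.

Conversely, let $L$ be a proper lower set and let $U$ be the union of its cubes.
This closed set is neither empty nor $\R^d$, and $U-\R_+^d\subset U$.
Therefore $h(\y)=\max\{t~|~\y+t\vec u\in U\}$ is finite on $\Delta$, and $h(\y')\geq h(\y)-\|\y-\y'\|$.
So $h$ is continuous, and its graph is the topological boundary of $U$.
This boundary consists of the points lying both in a cube of $L$ and in a cube not in $L$.
Since the cubes around a point are linked by facets containing that point, it is the union of the facets of $\partial L$.
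\end{proof}

\section{Flips and quasi-planes}
\label{sec:flips}

Flips are only needed in order to state the theorem.
The \emph{flip} at $\x\in\Z^d$ is the boundary of a single cube:
$$
\mathcal{F}_{\x}=\sum_{i=1}^d(\x,i^*)-\sum_{i=1}^d(\x-\e_i,i^*)=\partial\{\x\}.
$$

\begin{definition}
A \emph{stepped quasi-plane} of normal vector $\al\in X$ and intercept $\rho$ is a stepped surface of the form $\mathcal{P}_{\al,\rho}+\sum_{\x\in D}\mathcal{F}_{\x}$, with $D\subset\overline{H}_{\al,\rho}\setminus H_{\al,\rho}$.
\end{definition}

This sum equals $\partial(H_{\al,\rho}\cup D)$.
By Prop.~\ref{prop:lower}, these quasi-planes are thus exactly the boundaries of the lower sets $L$ such that
\begin{equation}\label{eq:quasi}
H_{\al,\rho}\subset L\subset\overline{H}_{\al,\rho}.
\end{equation}

\section{Action of dual maps}
\label{sec:dual}

Let $\vec f$ be the Abelianization map of the free group on $\{1,\ldots,d\}$.
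A morphism $\sigma$ of this group is \emph{unimodular} if the matrix $M_\sigma$ with columns $\vec f(\sigma(i))$ lies in $GL(d,\Z)$.
Its \emph{dual map} acts on stepped functions by\footnote{In \cite[Def.~4.1]{BF}, the last $\e_j$ is misprinted as $\e_i$; the proofs there use the formula given here.}
\begin{align*}
E_1^*(\sigma)(\mathcal{E})(\x,i)={}&\sum_{\sigma(i)=p\cdot j\cdot s}\mathcal{E}(M_\sigma\x+\vec f(p),j)\\
&-\sum_{\sigma(i)=p\cdot j^{-1}\cdot s}\mathcal{E}(M_\sigma\x+\vec f(p)-\e_j,j),
\end{align*}
with one term for each position in the reduced word $\sigma(i)$.

\begin{proposition}\label{prop:dual}
For any $L\subset\Z^d$, one has $E_1^*(\sigma)(\partial L)=\partial(M_\sigma^{-1}L)$.
\end{proposition}

\begin{proof}
Evaluate the left-hand side at $(\x,i)$.
Whatever its sign, the letter $\ell=j^{\pm1}$ following the prefix $p$ of $\sigma(i)$ contributes $\chi_L(M_\sigma\x+\vec f(p))-\chi_L(M_\sigma\x+\vec f(p\ell))$.
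The sum telescopes to $\chi_L(M_\sigma\x)-\chi_L(M_\sigma(\x+\e_i))$.
\end{proof}

\noindent Although we shall only use this formula, it already contains \cite[Th.~4.5 and 4.12]{BF}:

\begin{theorem}\label{th:image}
Let $\sigma$ be unimodular.
Whenever $E_1^*(\sigma)$ sends a stepped surface to a binary function, this function is a stepped surface.
The image of $\mathcal{P}_{\al,\rho}$ is binary if and only if $M_\sigma^\top\al\in\R_+^d$, and it is then $\mathcal{P}_{M_\sigma^\top\al,\rho}$.
\end{theorem}

\begin{proof}
If $L$ is proper then so is $M_\sigma^{-1}L$, which is lower when its boundary is binary; now apply Prop.~\ref{prop:lower}.
For planes, $M_\sigma^{-1}H_{\al,\rho}=H_{M_\sigma^\top\al,\rho}$, and by \eqref{eq:half} this set is lower if and only if $M_\sigma^\top\al\in\R_+^d$.
\end{proof}

\section{Brun expansions}
\label{sec:brun}

\subsection{Brun expansions of vectors}

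For $a\geq1$ and $i\neq j$, the \emph{Brun substitution} $\beta_{a,i,j}$ is the automorphism which sends $i$ to $i^aj$, sends $j$ to $i$, and fixes the other letters.
Its matrix $B=B_{a,i,j}$ is symmetric, determines $(a,i,j)$, and acts by
\begin{equation}\label{eq:B}
(B\y)_i=ay_i+y_j,\qquad(B\y)_j=y_i,\qquad(B\y)_k=y_k\quad(k\neq i,j).
\end{equation}

Let $\al\in X$.
Take the lexicographically first pair $i\neq j$ such that $\alpha_i\geq\alpha_j\geq\alpha_k$ for all $k\neq i$ and $\alpha_j>0$, and select $B=B_{a,i,j}$ with $a=\lfloor\alpha_i/\alpha_j\rfloor$.
If there is no such pair, select the identity matrix.
The \emph{Brun map} is $T(\al)=B^{-1}\al\in X$.
The \emph{Brun expansion} $(B_n)_{n\geq1}$ of $\al$ lists the matrices selected for $\al,T(\al),T^2(\al),\ldots$
Its \emph{length} is the number of terms different from the identity.

\subsection{Brun expansions of stepped surfaces}

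For $i\neq j$, an \emph{$(\e_j,i)$-run} of a stepped surface is a maximal non-empty family of faces $(\x+t\e_j,i^*)$ of this surface, with $t$ ranging over an interval of $\Z$.
Its \emph{length} is the number of these faces.

\begin{definition}[\cite{BF}]\label{def:T}
A pair $i\neq j$ is \emph{admissible} for a stepped surface $\mathcal{S}$ if:
\begin{enumerate}
\item the $(\e_i,k)$-runs ($k\neq i$) and the $(\e_j,k)$-runs ($k\neq i,j$) all have length $1$;
\item some $(\e_j,i)$-run is finite.
\end{enumerate}
For the lexicographically first admissible pair, let $a$ be the least length of an $(\e_j,i)$-run; we select the matrix $B_{a,i,j}$ and set $\tilde T(\mathcal{S})=E_1^*(\beta_{a,i,j}^{-1})(\mathcal{S})$.
If no pair is admissible, we select the identity and set $\tilde T(\mathcal{S})=\mathcal{S}$.
\end{definition}

\noindent Conditions on runs are inequalities for the preorder:

\begin{proposition}\label{prop:runs}
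Let $L$ be a proper lower set, $i\neq j$ and $a\geq1$.
\begin{enumerate}
\item All $(\e_j,i)$-runs of $\partial L$ have length $1$ if and only if $\e_j\succeq_L\e_i$.
\item Assume $\e_i\succeq_L\e_j$. Then all $(\e_j,i)$-runs of $\partial L$ have length at least $a$ if and only if $\e_i\succeq_La\e_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau(\x)=\sup\{t\in\Z~|~\x+t\e_j\in L\}\in\Z\cup\{\pm\infty\}$, so that $\x+t\e_j\in L$ if and only if $t\leq\tau(\x)$.
The face $(\x+t\e_j,i^*)$ occurs in $\partial L$ if and only if $\tau(\x+\e_i)<t\leq\tau(\x)$.
The line $\x+\Z\e_j$ therefore carries no run if $\tau(\x+\e_i)=\tau(\x)$, and otherwise a single run, of length $\tau(\x)-\tau(\x+\e_i)$.

Now $\e_j\succeq_L\e_i$ means that $\tau(\x)-1\leq\tau(\x+\e_i)$ for all $\x$, which proves the first claim.
Likewise, $\e_i\succeq_La\e_j$ means that $\tau(\x+\e_i)\leq\tau(\x)-a$ for all $\x$.
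On a line with a run, this says that the run has length at least $a$.
On a line without a run, it says that $\tau(\x)$ is infinite, which the assumed case $a=1$ guarantees.
\end{proof}

Consequently, $\tilde T$ follows the same rule as $T$, with $\succeq_L$ in place of the comparison of entries.
A pair $(i,j)$ is admissible for $\partial L$ if and only if
\begin{equation}\label{eq:rule}
\e_i\succeq_L\e_j\succeq_L\e_k\quad\textrm{for all }k\neq i
\end{equation}
and there is a largest integer $a$ with $\e_i\succeq_La\e_j$.
This integer is then the one of Def.~\ref{def:T}.

\begin{theorem}\label{th:step}
If $L$ is a proper lower set and $B$ is the matrix selected for $\partial L$, then $BL$ is a proper lower set and $\tilde T(\partial L)=\partial(BL)$.
In particular, $\tilde T$ preserves stepped surfaces.
\end{theorem}

\begin{proof}
We may assume that $B=B_{a,i,j}$.
The equality is Prop.~\ref{prop:dual}.
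The columns of $B^{-1}$ are $\e_i-a\e_j$ and the $\e_k$ with $k\neq i$.
All of them are $\succeq_L\vec0$, so $BL$ is lower by \eqref{eq:change}.
\end{proof}

The \emph{Brun expansion} of a stepped surface $\mathcal{S}$ lists the matrices selected for $\mathcal{S},\tilde T(\mathcal{S}),\tilde T^2(\mathcal{S}),\ldots$\footnote{In \cite[Def.~5.11]{BF}, the identity is also recorded when $\tilde T$ happens to fix the surface. This can only strengthen the hypotheses of Th.~\ref{th:main} and Cor.~\ref{cor:main}, which thus hold under both conventions.}
By \eqref{eq:half} and the equality $BH_{\al,\rho}=H_{B^{-1}\al,\rho}$, a stepped plane has the same expansion as its normal vector.

\subsection{Common expansions}

We now come to the classification theorem.
In \cite{BF}, it is stated for surfaces having the whole expansion of $\al$; a common prefix is in fact enough.

\begin{theorem}\label{th:main}
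For all $\al\in X$ and $\varepsilon>0$, there is an integer $N$ with the following property.
If the Brun expansion of $\al$ has length at least $N$, then every stepped surface whose expansion has the same first $N$ terms lies within distance $\varepsilon$ of a stepped quasi-plane of normal vector $\al$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\al\in X$ have an infinite Brun expansion.
Every stepped surface with this expansion is a stepped quasi-plane of normal vector $\al$.
If the entries of $\al$ are linearly independent over $\mathbb{Q}$, it is $\partial H_{\al,\rho}$ or $\partial\overline{H}_{\al,\rho}$ for some $\rho$.
\end{corollary}

\noindent The proofs rest on two lemmas. The first one is the convergence statement that we need:

\begin{lemma}\label{lem:cones}
Let $\al\in X$ have an infinite expansion $B_n=B_{a_n,i,j_n}$, with $i$ independent of $n$, and let
$$
Q=\{\y\in\R^d~|~0\leq y_k\leq y_i\textrm{ for all }k\}.
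$$
Then the cones $B_1\cdots B_nQ$, $n\geq0$, decrease, and their intersection $K$ is $\R_+\al$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $B_nQ\subset Q$, so the cones decrease.
For $\y\in\R^d$, write
$$
\y^{(n)}=(B_1\cdots B_n)^{-1}\y,\qquad m_n(\y)=y^{(n)}_i.
$$
Then $\y\in K$ means that $\y^{(n)}\in Q$ for all $n$.
In particular, $\al\in K$ and $m_n(\al)>0$.
We make two observations about vectors $\y\in K$.

First, the matrices being symmetric, $y_i=\ip{\vec w}{\y^{(n)}}$ with $\vec w=B_n\cdots B_1\e_i$.
Both $\vec w$ and $\y^{(n)}$ lie in $Q$, so $w_i\,m_n(\y)\leq y_i\leq d\,w_i\,m_n(\y)$.
Using the upper bound for $\y$ and the lower bound for $\al$, we get
\begin{equation}\label{eq:harnack}
\frac{y_i}{\alpha_i}\leq d\,\frac{m_n(\y)}{m_n(\al)}\qquad\textrm{for all }n\geq0.
\end{equation}

Second, the sum of the entries drops by $a_nm_n(\y)$ from $\y^{(n-1)}$ to $\y^{(n)}$, so $m_n(\y)\to0$.
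For $k\neq i$, the entry $y_k^{(n)}$ stays unchanged until the first step $l>n$ with $j_l=k$, where it moves to position $i$; thus $y_k^{(n)}=m_l(\y)$.
If there is no such step, then $0\leq y_k^{(n)}\leq m_l(\y)$ for all $l\geq n$, and $y_k^{(n)}=0$.
Neither this alternative nor the index $l$ depends on $\y$.

Now fix $\y\in K$, and set $t=\inf_nm_n(\y)/m_n(\al)\geq0$ and $\z=\y-t\al$.
All the $m_n(\z)$ are non-negative.
By the second observation, applied to $\y$ and to $\al$, each entry of $\z^{(n)}$ is $0$ or some $m_l(\z)$ with $l\geq n$.
These entries are thus non-negative, and \eqref{eq:B} then gives $m_{n-1}(\z)\geq m_n(\z)$.
Hence $\z^{(n)}\in Q$ for all $n$, that is, $\z\in K$.
Since $\inf_nm_n(\z)/m_n(\al)=0$, inequality \eqref{eq:harnack} applied to $\z$ gives $z_i=0$.
As $\z\in Q$, this means $\z=\vec0$.
\end{proof}

\noindent The second lemma turns convergence into stability under translations:

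\begin{lemma}\label{lem:stable}
Let $\al\in X$ have an infinite expansion $(B_n)_{n\geq1}$, and let $\vec v\in\Z^d$ satisfy $\ip{\vec v}{\al}>0$.
There is an integer $N(\vec v)$ such that $\vec v\succeq_L\vec0$ for every proper lower set $L$ whose boundary has an expansion beginning with $B_1,\ldots,B_{N(\vec v)}$.
\end{lemma}

\begin{proof}
Write $B_n=B_{a_n,i_n,j_n}$.
The entry of index $i_n$ is maximal in $T^n(\al)$.
So if $i_{n+1}\neq i_n$, the two largest entries of $T^n(\al)$ are equal, and the next step creates a new zero entry.
Zero entries persist, hence $i_n$ is eventually constant.
By \eqref{eq:change} and Th.~\ref{th:step}, we can replace $(\al,\vec v,L)$ by $(T(\al),B_1\vec v,B_1L)$, which preserves $\ip{\vec v}{\al}$.
Doing so finitely many times, we may assume that $i_n=i$ for all $n$.

The compact sets $\{\y\in B_1\cdots B_nQ~|~y_i=1,~\ip{\vec v}{\y}\leq0\}$ decrease, and their intersection is empty by Lem.~\ref{lem:cones}.
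Fix $n$ for which this set is empty.
Then the integer vector $\vec c=B_n\cdots B_1\vec v$ satisfies
$$
\ip{\vec c}{\y}=\ip{\vec v}{B_1\cdots B_n\y}>0\qquad\textrm{for all }\y\in Q\setminus\{\vec0\}.
$$
Take $\y=\e_i+\sum_{k\in J}\e_k$, where $J=\{k\neq i~|~c_k<0\}$.
All the coefficients in
$$
\vec c=\ip{\vec c}{\y}\,\e_i+\sum_{k\in J}|c_k|\,(\e_i-\e_k)+\sum_{k\notin J\cup\{i\}}c_k\,\e_k
$$
are non-negative integers.

Set $N(\vec v)=n+1$, and let $L$ be as in the statement.
By Th.~\ref{th:step}, $L_n=B_n\cdots B_1L$ is a lower set, and $B_{n+1}$ is the matrix selected for its boundary.
By \eqref{eq:rule}, $\e_i\succeq_{L_n}\e_k\succeq_{L_n}\vec0$ for all $k$.
The above decomposition gives $\vec c\succeq_{L_n}\vec0$, that is, $\vec v\succeq_L\vec0$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:main}]
If the expansion of $\al$ is finite, any $N$ exceeding its length suits.
Assume that it is infinite.
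Choose an integer $r\geq0$ with $2^{-r}\leq\varepsilon$, and let $W=\{\x\in\Z^d~|~\|\x\|\leq r+1\}$.
Let $N$ be the largest of the $N(\y-\x)$, for $\x,\y\in W$ with $\ip{\x}{\al}<\ip{\y}{\al}$.

By Prop.~\ref{prop:lower}, a surface as in the statement is the boundary of a proper lower set $L$.
Let $\rho$ be the maximum of $\ip{\cdot}{\al}$ on $L\cap W$ or, if this set is empty, any number below the minimum of $\ip{\cdot}{\al}$ on $W$.
Then $L\cap W\subset\overline{H}_{\al,\rho}$, and Lem.~\ref{lem:stable} gives $H_{\al,\rho}\cap W\subset L$.
Therefore
$$
L'=H_{\al,\rho}\cup(L\cap\overline{H}_{\al,\rho})
$$
coincides with $L$ on $W$, so that $\partial L'$ is within distance $2^{-r}$ of $\partial L$.
Unions and intersections of lower sets are lower, so $\partial L'$ is a stepped quasi-plane of normal vector $\al$ by \eqref{eq:quasi}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:main}]
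Write the surface as $\partial L$, with $L$ a proper lower set.
By Lem.~\ref{lem:stable}, $\y\in L$ and $\ip{\x}{\al}<\ip{\y}{\al}$ imply $\x\in L$.
As $L$ is proper, $\rho=\sup_{\y\in L}\ip{\y}{\al}$ is thus finite, and \eqref{eq:quasi} holds.
If the entries of $\al$ are independent over $\mathbb{Q}$, then $H_{\al,\rho}$ and $\overline{H}_{\al,\rho}$ differ by at most one point, so $L$ is one of them.
\end{proof}

\section{Additional remarks}
\label{sec:remarks}

The cone $Q$ of Lem.~\ref{lem:cones} cannot be replaced by $\R_+^d$.
Let $\varphi$ be the golden ratio and $\al=(\varphi,1,0)$.
The expansion of $\al$ repeats $B_{1,1,2}$ forever, and this matrix fixes $\e_3$.
Weak convergence in the sense of \cite[Def.~5.2]{BF}, on which the original proof relies, thus fails at $\al$.
The theorem remains true there because the runs provide the inequalities $\e_i\succeq_L\e_k$, in addition to $\e_k\succeq_L\vec0$.

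As in \cite{BF}, the integer $N$ of Th.~\ref{th:main} depends on $\al$.
For $d\geq4$ this cannot be avoided, even for surfaces having the whole expansion of $\al$.
Let $B=B_{2,1,2}$ and $n\geq0$, and consider the vectors (padded with zeros if $d>4$)
$$
\al=B^n(2,0,1,0),\qquad\vec\gamma=B^n(7,2,3,1),\qquad\vec\gamma\,'=B^n(7,1,3,2).
$$
Their expansions all begin with $n$ copies of $B$ followed by $B_{2,1,3}$, which leads to $(1,0,0,0)$, $(3,2,1,1)$ and $(3,1,1,2)$, respectively.
Let $L=H_{\vec\gamma,0}\cap H_{\vec\gamma\,',0}$.
As for \eqref{eq:half}, $\vec v\succeq_L\vec0$ holds if and only if $\ip{\vec v}{\vec\gamma}\geq0$ and $\ip{\vec v}{\vec\gamma\,'}\geq0$.
So $\partial L$ goes through the same $n+1$ steps.
After them no pair satisfies \eqref{eq:rule}, since the second largest entries of $(3,2,1,1)$ and $(3,1,1,2)$ are in different positions.
Hence $\partial L$ and $\al$ have the same expansion, of length $n+1$.

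However, $\partial L$ contains the faces $(-\e_4,4^*)$ and $(\e_3-4\e_4,4^*)$, at whose locations $\ip{\cdot}{\al}$ equals $0$ and $1$.
Since $\alpha_4=0$, \eqref{eq:quasi} shows that all faces $(\x,4^*)$ of a quasi-plane of normal vector $\al$ have the same value of $\ip{\x}{\al}$.
The distance from $\partial L$ to any such quasi-plane thus exceeds $2^{-5}$, however large $n$ is.

\begin{thebibliography}{ABKST26}

\bibitem[ABFJ07]{ABFJ} P.~Arnoux, V.~Berth\'e, Th.~Fernique, D.~Jamet, \emph{Functional stepped surfaces, flips and generalized substitutions}, Theoret. Comput. Sci. {\bf 380} (2007), 251--265.

\bibitem[ABKST26]{ABKST} P.~Arnoux, V.~Berth\'e, D.~H.~Kim, W.~Steiner, J.~M.~Thuswaldner, \emph{Higher-dimensional distance theorems and Brun algorithm}, arXiv:2612.35287 (2026).

\bibitem[AI01]{AI} P.~Arnoux, S.~Ito, \emph{Pisot substitutions and Rauzy fractals}, Bull. Belg. Math. Soc. Simon Stevin {\bf 8} (2001), 181--207.

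\bibitem[BF11]{BF} V.~Berth\'e, Th.~Fernique, \emph{Brun expansions of stepped surfaces}, Discrete Math. {\bf 311} (2011), 521--543; arXiv:1608.03965.

\bibitem[BJS11]{BJS} V.~Berth\'e, T.~Jolivet, A.~Siegel, \emph{Substitutive Arnoux-Rauzy sequences have pure discrete spectrum}, arXiv:1108.5574 (2011).

\bibitem[BV00]{BV} V.~Berth\'e, L.~Vuillon, \emph{Tilings and rotations on the torus: a two-dimensional generalization of Sturmian sequences}, Discrete Math. {\bf 223} (2000), 27--53.

\bibitem[Bre81]{brentjes} A.~J.~Brentjes, \emph{Multi-dimensional continued fraction algorithms}, Mathematical Centre Tracts {\bf 145}, Amsterdam, 1981.

\bibitem[Bru57]{brun} V.~Brun, \emph{Algorithmes euclidiens pour trois et quatre nombres}, 13th Congr. Math. Scand., Helsinki (1957), 45--64.

\bibitem[Ei03]{ei} H.~Ei, \emph{Some properties of invertible substitutions of rank $d$, and higher dimensional substitutions}, Osaka J. Math. {\bf 40} (2003), 543--562.

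\bibitem[Fer09]{Fer09} Th.~Fernique, \emph{Generation and recognition of digital planes using multi-dimensional continued fractions}, Pattern Recognition {\bf 42} (2009), 2229--2238.

\bibitem[Jam04]{jamet} D.~Jamet, \emph{On the language of standard discrete planes and surfaces}, Proc. IWCIA'04 (2004), 232--247.

\bibitem[Pyt02]{Pyt} N.~Pytheas Fogg, \emph{Substitutions in Dynamics, Arithmetics and Combinatorics}, Lecture Notes in Math. {\bf 1794}, Springer, 2002.

\bibitem[SAI01]{SAI} Y.~Sano, P.~Arnoux, S.~Ito, \emph{Higher dimensional extensions of substitutions and their dual maps}, J. Anal. Math. {\bf 83} (2001), 183--206.

\bibitem[Sch00]{schweiger} F.~Schweiger, \emph{Multidimensional continued fractions}, Oxford Univ. Press, 2000.

\bibitem[Thu89]{thurston} W.~P.~Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium lecture notes, 1989.

\end{thebibliography}
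\end{document}
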